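# EXACT RATES OF CONVERGENCE FOR POSTERIOR DISTRIBUTIONS IN INFINITE-DIMENSIONAL MODELS

Claude

*Autonomous unpublished manuscript*

Under a localized summability condition on the prior, we show that the posterior distribution converges exactly as fast as the predictive density. The usual prior concentration condition is thus replaced by one that is necessary and sufficient. We then find the exact worst-case rates, logarithmic factors included, for the normal mixture of Dirichlet process and for random Bernstein polynomials.

**1. Introduction.** General theorems on posterior convergence rates rest on two hypotheses. One limits the size of the model. The other requires the prior to give enough mass to Kullback–Leibler neighborhoods of the true density $f_0$. In [9], size is measured by the entropy of a sieve. Walker, Lijoi and Prünster [21], building on [20], measure it by a sum of square roots of prior probabilities. Related and stronger summability theorems appear in [11] and [22], and information-theoretic bounds in [23]. All these results give sufficient conditions, and leave open whether the rate obtained is the true one.

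We study the mean square Hellinger errors of the posterior $\Pi_n$ and of the predictive density $\hat f_n=\int f\,\Pi_n(df)$,
$$\rho_n=E\int h^2(f,f_0)\,\Pi_n(df),\qquad \hat\rho_n=E\,h^2(\hat f_n,f_0).$$
If $\rho_n=O(\varepsilon_n^2)$, then $\Pi_n\{f:h(f,f_0)>M_n\varepsilon_n\}\to0$ in probability for every $M_n\to\infty$. By convexity, $\hat\rho_n\le\rho_n$. Our main result is the converse
$$\rho_n\le C(\hat\rho_{n-1}+\delta_n^2),$$
where $\delta_n$ measures the local size of the model. It needs no prior concentration or Kullback–Leibler condition. Predictive densities are studied in [1] and [16], but we know of no earlier inequality in this direction.

Section 2 proves this result. It also expresses the rate through the prior alone when the Kullback–Leibler divergence is comparable to $h^2$. Section 3 returns to the two examples of [21]. For the normal mixture of Dirichlet process, the rate $(\log n)/\sqrt n$ improves to the minimax rate $\sqrt{(\log n)/n}$ at almost all sample sizes, and we prove that no improvement holds at every sample size. For Bernstein polynomials and twice differentiable densities, the rate $(\log n/n)^{1/3}$ improves to $n^{-1/3}$, or to $(\log n/n)^{2/5}$ under heavier prior tails. Both are exact.

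**2. Posterior convergence rates.** Let $\mathbb F$ be the set of densities with respect to a $\sigma$-finite measure $\lambda$ on a Polish space $\mathbb X$. Put $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$ and $\mathrm{KL}(f,g)=\int f\log(f/g)$. The observations $X_1,X_2,\dots$ are i.i.d. with density $f_0$ and law $F_0$, and $\Pi$ is a prior on $\mathbb F$. Write
$$R_n(f)=\prod_{i=1}^n\frac{f(X_i)}{f_0(X_i)},\qquad I_n=\int R_n\,d\Pi,\qquad D_n=E(-\log I_n).$$
We assume $I_n>0$ almost surely, so that $d\Pi_n=R_n\,d\Pi/I_n$ is defined. The constants $c,C>0$ may change from line to line.

Since $I_{m+1}/I_m=\hat f_m(X_{m+1})/f_0(X_{m+1})$ and $h^2\le \mathrm{KL}$, Jensen's inequality gives the bounds of Barron [1],
$$\sum_{m=0}^{n-1}\hat\rho_m\le D_n\le-\log\int e^{-n\mathrm{KL}(f_0,f)}\,\Pi(df).\tag{1}$$
We need a bounded version of the tests of Le Cam and Birgé for convex sets; compare [3].

LEMMA 1. *Let $d$ be the Hellinger distance from $f_0$ to the convex hull of $A\subset\mathbb F$. There is a measurable $\psi:\mathbb X\to[2/3,3/2]$ such that $\int\psi f\le1$ for all $f\in A$ and $\int\psi^{-2}f_0\le e^{-d^2/5}$.*

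PROOF. For $g$ in the convex hull and $4/5\le\psi\le6/5$, set
$$\Phi(\psi,g)=\int(\psi-1)g+\tfrac12\int(\psi^{-2}-1)f_0 .$$
Given $g$, take $\psi=1-(g-f_0)/\{5(g+f_0)\}$. As $(1-x)^{-2}\le1+2x+5x^2$ for $|x|\le1/5$,
$$\Phi(\psi,g)\le-\frac1{10}\int\frac{(g-f_0)^2}{g+f_0}\le-\frac{d^2}{10}.$$
The functions $\psi$ form a convex weak\* compact subset of $L^\infty(\lambda)$, on which $\Phi$ is convex and lower semicontinuous. Moreover, $\Phi$ is affine and $L^1$-continuous in $g$. Sion's minimax theorem yields $\psi_0$ with $\sup_g\Phi(\psi_0,g)\le-d^2/10$. Put $\psi=\psi_0/\sup_g\int\psi_0g$. Using $x\le e^{x-1}$ twice, we get $\int\psi^{-2}f_0\le\exp\{2\sup_g\Phi(\psi_0,g)\}$. □

Let $A_0,A_1,\dots$ be a measurable partition of $\mathbb F$. Set $d_0=0$, and for $j\ge1$ let $d_j$ be the distance from $f_0$ to the convex hull of $A_j$. For $0\le s<1$ and $L\ge0$, define
$$K_n=1+\sum_{j\ge1}e^{-(1-s)nd_j^2/50}\min\{1,e^L\Pi(A_j)\}^s,$$
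$$\Gamma_n=\frac{1+\log K_n+E\{s(-\log I_n-L)^+\}}{1-s},\qquad D_n^*=D_n+\log\sum_{j\ge0}\Pi(A_j)e^{-nd_j^2/50}.$$
Note that $D_n^*\le D_n$. For $s=1/2$, $K_n$ is a version of the sum in [21] in which the terms are truncated and distant sets are discounted.

PROPOSITION 1. *For every prior, every partition and every $n\ge1$,*
$$E\sum_j\Pi_n(A_j)\,d_j^2\le25\min\{\hat\rho_{n-1},D_n^*/n\}+50\,\Gamma_n/n.\tag{2}$$

PROOF. Denote the left-hand side by $\Delta$. We may assume $\Gamma_n<\infty$ and discard sets of prior probability zero. Put $\pi_j=\Pi(A_j)$, $w_j=\Pi_n(A_j)$ and $r_j=\pi_j^{-1}\int_{A_j}R_n\,d\Pi$. Then $w_j=\pi_jr_j/I_n$ and $Er_j\le1$. Let $q_0=1/K_n$, and for $j\geq1$ let $q_j$ be the $j$th summand in $K_n$ divided by $K_n$. Set $H=E\sum_jw_j\log(w_j/q_j)$.

By Jensen's inequality, $\sum w_jz_j\le\sum w_j\log(w_j/q_j)+\log\sum q_je^{z_j}$. Hence, for random variables $z_j$,
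$$E\sum_jw_jz_j\le H\qquad\text{whenever } Ee^{z_j}\le1\text{ for all }j.\tag{3}$$
Let $\psi_j$ be given by Lemma 1 for $A_j$, with $\psi_0=1$, and put $\tau_j=1/\psi_j-1$.

The first step is to leave out one observation. We have $w_j=\int_{A_j}f(X_n)\Pi_{n-1}(df)/\hat f_{n-1}(X_n)$. Let $y=(f_0/\hat f_{n-1})^{1/2}$, with $y=0$ where $\hat f_{n-1}=0$. Since $y^2/\psi_j\ge2y-\psi_j$,
$$\begin{aligned}E\Big(\sum_j\frac{w_j}{\psi_j(X_n)}\,\Big|\,X_1,\dots,X_{n-1}\Big)&=\sum_j\int_{A_j}\int\frac{y^2}{\psi_j}f\,d\lambda\;\Pi_{n-1}(df)\\&\ge2\int y\hat f_{n-1}-1=1-h^2(\hat f_{n-1},f_0).\end{aligned}$$
Thus $E\sum_jw_j\tau_j(X_n)\ge-\hat\rho_{n-1}$. The weights $w_j$ are symmetric in the observations, so the same bound holds with any $X_i$ in place of $X_n$.

On the other hand, $e^{\tau_j/2}\le1+\tau_j/2+\tau_j^2/4=1+(\psi_j^{-2}-1)/4$. As $d_j^2\le2$, it follows that $\int e^{\tau_j/2}f_0\le e^{-d_j^2/25}$. Applying (3) to $z_j=\frac12\sum_i\tau_j(X_i)+nd_j^2/25$ gives
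$$n\Delta/25\le H+n\hat\rho_{n-1}/2.\tag{4}$$

Next, by the Cauchy–Schwarz inequality,
$$E\sqrt{r_j}\le\Big\{E\,r_j\prod_i\psi_j(X_i)\Big\}^{1/2}\Big\{\int\psi_j^{-1}f_0\Big\}^{n/2}\le e^{-nd_j^2/20}.$$
So (3) applies to $z_j=\frac12\log r_j+nd_j^2/20$. Furthermore,
$$\sum_jw_j\log\frac{r_j}{I_n}=\sum_jw_j\log\frac{w_j}{\pi_j}\ge-\frac n{50}\sum_jw_jd_j^2-\log\sum_j\pi_je^{-nd_j^2/50}.$$
Together these give
$$n\Delta/25\le H+D_n^*/2.\tag{5}$$

It remains to bound $H$. Let $Y=(-\log I_n-L)^+$. Since $w_j\le w_j^s\le1$,
$$\log(w_j/q_j)\le\log K_n+(1-s)nd_j^2/50+sY+s\log(1+r_j).$$
Subtract $s\log(w_j/q_j)$ from both sides, average with the weights $w_j$ and take expectations. The last term contributes at most $sE\log\sum_jq_j(1+r_j)\le1$. Therefore $H\le n\Delta/50+\Gamma_n$, and (2) follows from (4) and (5). □

Inequality (5) is of the type found in [20] and [23]. The new ingredient is (4).

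THEOREM 1. *Suppose that there is $\kappa\ge1$ such that*

(i) *for each $n$, some partition and some $s,L$ satisfy $\Gamma_n\le n\delta_n^2$, with $h(f,f_0)\le\delta_n$ for $\Pi$-almost all $f\in A_0$ and $h(f,f_0)\le\kappa d_j$ for all $f\in A_j$, $j\ge1$.*

*Then*
$$\hat\rho_n\le\rho_n\le51\kappa^2\big(\delta_n^2+\min\{\hat\rho_{n-1},D_n/n\}\big).\tag{6}$$
*In particular, whenever $\delta_n+\varepsilon_{n-1}=O(\varepsilon_n)$,*
$$\rho_n=O(\varepsilon_n^2)\quad\text{if and only if}\quad\hat\rho_n=O(\varepsilon_n^2).$$
*If, in addition to* (i), *a sequence $\varepsilon_n$ satisfies*

(ii) $\Pi\{f:\mathrm{KL}(f_0,f)\le\varepsilon_n^2\}\ge e^{-Cn\varepsilon_n^2}$,

*then $\rho_n\lesssim\delta_n^2+\varepsilon_n^2$, and also*
$$\sum_{m=1}^n\rho_m\lesssim n\varepsilon_n^2+\sum_{m=1}^n\delta_m^2.\tag{7}$$

PROOF. Condition (i) gives $\rho_n\le\delta_n^2+\kappa^2\Delta$, so (6) follows from (2). Under (ii), (1) gives $D_n\le(1+C)n\varepsilon_n^2$. Summing (6) and using (1) again proves (7). □

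Let us compare this with earlier theorems. Suppose that (ii) holds and that $\{h(f,f_0)>\delta\}$ is partitioned into sets $A_j$, each lying in a ball of radius $\delta/2$ centered in that region, with $\sum_j\Pi(A_j)^s\le e^{Cn\delta^2}$. Take $L=0$ and note that $E(-\log I_n)^+\le D_n+1$. Then (i) holds with $\kappa=3$ and $\delta_n\asymp\delta+\varepsilon_n+n^{-1/2}$. We recover in mean square the rate of [21, Theorem 1], where $s=1/2$, and its extension to other powers in [22].

However, $\delta_n$ can be much smaller than $\varepsilon_n$. With $s=0$, for instance, (i) is a local entropy condition that involves only the support of $\Pi$. Then (6) and (7) give rates faster than the concentration rate.

The term $\delta_n^2$ in (6) cannot be replaced by one of smaller order. To see this, let $f_0=1$ on $[0,1]$ and divide $[0,1]$ into $k\le n$ equal intervals. Let $g_j$ equal $1$ and $-1$ on the two halves of the $j$th interval and vanish elsewhere. Let $\Pi$ be uniform on the densities $1+r\sum_j\pm g_j$, where $r^2=\eta k/n$ and $\eta\le1/4$. Then (i) holds with $\kappa=1$ and $\delta_n^2=(k+2)/n$, and $\rho_n\ge\eta k/(4n)$. The posterior mean of the $j$th sign is $\tanh\{\operatorname{artanh}(r)\sum_ig_j(X_i)\}$, so $\hat\rho_{n-1}\le4\eta^2k/n$. It suffices to take $\eta$ small.

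Under one further assumption, the rate can be computed from the prior alone. Set
$$Z(t)=-\log\int e^{-th^2(f,f_0)}\,\Pi(df),\qquad\mathcal E(t)=Z'(t).$$
The function $Z$ is concave, and $\mathcal E(t)$ is the mean of $h^2$ under the probability measure $\nu_t\propto e^{-th^2}\Pi$.

THEOREM 2. *Suppose that* (i) *holds and that $\mathrm{KL}(f_0,f)\le\Lambda h^2(f,f_0)$ for $\Pi$-almost all $f$, where $\Lambda\ge1$. Then*
$$\frac{\mathcal E(10\Lambda n)}{10}-\frac1n\le\rho_n\le C\kappa^2\Big\{\Lambda\,\mathcal E\Big(\frac n{50\kappa^2}\Big)+\delta_n^2\Big\}.$$
*Hence, if $\varepsilon_n$ is decreasing and $\delta_n+\varepsilon_n=O(\varepsilon_{2n})$, then $\rho_n=O(\varepsilon_n^2)$ if and only if $\mathcal E(n)=O(\varepsilon_n^2)$.*

The upper bound is a localized estimate in the spirit of [9, Theorem 2.4] and [23]. The lower bound adapts the argument of Castillo [4] and does not use (i).

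PROOF. Let $c=1/(50\kappa^2)$. On each $A_j$, $j\geq0$, we have $d_j^2\ge(h^2-\delta_n^2)/\kappa^2$ almost surely. By (1) and concavity,
$$D_n^*\le Z(\Lambda n)-Z(cn)+n\delta_n^2\le\Lambda n\,\mathcal E(cn)+n\delta_n^2,$$
and (2) gives the upper bound.

For the lower bound, put $t=5\Lambda n$. Jensen's inequality gives
$$-\log I_n\le Z(t)-t\mathcal E(t)+\int(-\log R_n)^+\,d\nu_t,$$
and the last integral has mean at most $\Lambda n\mathcal E(t)+1$. By Markov's inequality, each of the events
$$I_n\ge e^{-Z(t)-5},\qquad\int e^{-2th^2}R_n\,d\Pi\le5e^{-Z(2t)},\qquad\int h^2\,d\Pi_n\le5\rho_n$$
has probability at least $4/5$. On their intersection,
$$5e^{-Z(2t)}\ge I_n\int e^{-2th^2}d\Pi_n\ge e^{-Z(t)-5-10t\rho_n}.$$
Thus $t\mathcal E(2t)\le Z(2t)-Z(t)\le7+10t\rho_n$. □

The next lemma verifies (i) without losing a logarithm. Local entropy bounds of this kind were obtained for convex hulls in [6] and for normal mixtures in [5] and [13]. We give a short direct proof of the form needed here.

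LEMMA 2. *Let $F_0(\mathbb X\setminus\mathbb X_n)\le1/n$, and let $V\subset L^1(\mathbb X_n)$ be a linear space of dimension $k_n\ge1$. Suppose that the restriction to $\mathbb X_n$ of $\Pi$-almost every $f$ is within $L^1$-distance $1/n$ of $V$. Then* (i) *holds with $s=0$, $\kappa=24$ and $\delta_n^2=Ck_n/n$, where $C$ is universal.*

PROOF. Collapse $\mathbb X\setminus\mathbb X_n$ to one point of measure one. Let $\bar f$ be the image of $f$, and put $\bar h=h(\bar f,\bar f_0)$. Then $\bar h\le h(f,f_0)$ and $h^2(f,f_0)\le\bar h^2+2n^{-1/2}(\bar h+n^{-1/2})$, so that $h(f,f_0)\le\bar h+2/\sqrt n$. Apart from a $\Pi$-null set, which we put in $A_0$, the functions $u=\bar f-\bar f_0$ lie within $L^1$-distance $1/n$ of a space $V'$ of dimension at most $k_n+2$.

The functional $\Psi(u)=\int u^2/(\bar f_0+|u|)$ is even and convex, and $\Psi(u)/4\le\bar h^2\le2\Psi(u)$. For $r\ge8/\sqrt n$, consider the norm $\|u\|=\inf\{t>0:\Psi(u/t)\le r^2\}$. It satisfies $\|u\|\le\|u\|_1/r^2$, and $\Psi(u)/r^2$ lies between $\|u\|$ and $\|u\|^2$.

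On the shell $r<\bar h\le2r$ we therefore have $1/2\le\|u\|\le16$, and $u$ is within $1/64$ of $V'$ in this norm. By volume comparison in $V'$, a $1/4$-separated subset of the shell has at most $171^{k_n+2}$ points. So that many balls of radius $1/4$, centered in the shell, cover it. Each ball is convex and $\|u\|\ge1/4$ on it. The resulting parts of the shell thus have $d_j\ge r/8$ and $h(f,f_0)\le3r\le24d_j$.

Use the shells with $r=2^lr_0$, $l\ge0$, where $nr_0^2=Ck_n$. For $C$ large,
$$K_n\le1+\sum_{l\ge0}171^{k_n+2}\exp(-4^lnr_0^2/3200)\le2 .$$
Hence (i) holds with $\delta_n=3r_0$. □

Finally, we record two bounds for the posterior probability of a set $S$. They follow from $E\int_SR_n\,d\Pi\le\Pi(S)$ by the Markov and Cauchy–Schwarz inequalities, respectively. For every $L>0$,
$$E\Pi_n(S)\le\frac{D_n+1}L+e^L\Pi(S),\qquad E\Pi_n(S)\le E\sqrt{\Pi_n(S)}\le\{\Pi(S)\,EI_n^{-1}\}^{1/2}.\tag{8}$$

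**3. Illustrations.** Both examples involve a Dirichlet process $P$ with parameter measure $\alpha$ of total mass $M$. We use the stick-breaking representation $P=\sum_iW_i\delta_{\xi_i}$, in which the $\xi_i$ are i.i.d. from $\alpha/M$ and independent of the weights; see [12].

The density of $(W_1,\dots,W_N)$ is at least $M^N(1-\sum_{i\le N}w_i)^M$. Let $(v_1,\dots,v_N)$ be a probability vector and $0<\eta\le1/4$. Integrating over $0\le w_i-(1-2\eta)v_i\le\eta/N$ gives, for any sets $U_i$,
$$\Pr\{\xi_i\in U_i\text{ and }W_i\ge(1-2\eta)v_i\text{ for all }i\le N\}\ge\eta^M(\eta/N)^N\prod_{i\le N}\alpha(U_i).\tag{9}$$
Also, $-\log\sum_{i>N}W_i$ has a gamma distribution with shape $N$ and rate $M$. Hence
$$\Pr\Big\{\sum_{i>N}W_i\ge\eta\Big\}\le\{eM\log(1/\eta)/N\}^N.\tag{10}$$

3.1. *Normal mixture of Dirichlet process.* Let $f=\phi_\sigma*P$, where $\phi_\sigma$ is the $N(0,\sigma^2)$ density. The scale $\sigma$ is independent of $P$ and takes values in $[\underline\sigma,\overline\sigma]$, $0<\underline\sigma<\overline\sigma<\infty$, with a density bounded away from zero there. We assume that $\alpha$ has a density at least $ce^{-C\theta^2}$, which covers the normal case. No upper bound on its tails is needed. For $0<\gamma\le1/(16\overline\sigma^2)$, set
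$$\mathcal C=\Big\{f_0=\phi_{\sigma_0}*P_0:\ \sigma_0\in[\underline\sigma,\overline\sigma],\ \int e^{\gamma x^2}f_0(x)\,dx\le2\Big\}.$$
Any such mixture with sub-Gaussian $P_0$ belongs to $\mathcal C$ once $\gamma$ is small enough.

For normal $\alpha$, the rate is $(\log n)^{3/2}/\sqrt n$ in [10] and $(\log n)/\sqrt n$ in [21]. The minimax squared Hellinger risk for sub-Gaussian mixing distributions is now known to be of order $(\log n)/n$ [13, 14]. It is natural to ask whether the posterior attains it.

THEOREM 3. (a) *We have $\sup_{f_0\in\mathcal C}\sum_{m\le n}\rho_m\lesssim(\log n)^2$. Consequently, for every $f_0\in\mathcal C$ and every $M_n\to\infty$,*
$$\rho_n\le M_n(\log n)/n$$
*for all $n$ outside a set $\mathcal N$ of logarithmic density zero, that is, with $\sum_{m\in\mathcal N,\,m\le n}1/m=o(\log n)$.*

(b) *We have $\sup_{f_0\in\mathcal C}\rho_n\asymp(\log n)^2/n$.*

(c) *For every $\varepsilon_n=o\{(\log n)/\sqrt n\}$, there is a fixed $f_0\in\mathcal C$ such that $\liminf_nE\Pi_n\{f:h(f,f_0)\le\varepsilon_n\}=0$.*

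PROOF OF THE UPPER BOUNDS. Let $a=(8\gamma^{-1}\log n)^{1/2}$. Both $F_0$ and $P_0$ give mass at most $2n^{-8}$ to $[-a,a]^c$. For every real $\theta$, the entire function $z\mapsto\phi_\sigma(z-\theta)$ is bounded by $Ce^{2a^2/\underline\sigma^2}$ on $|z|\le2a$. Its Taylor polynomial at zero of degree $\lceil C\log n\rceil$ therefore approximates it within $n^{-4}$ on $[-a,a]$. The same holds for every mixture, so Lemma 2 gives (i) with $\delta_n^2=C(\log n)/n$.

Now let $g=\sum_{i\le N}v_i\phi_{\sigma'}(\cdot-\theta_i)$, with $N\le n$, $|\theta_i|\le a$ and $\sigma'\in[\underline\sigma,\overline\sigma]$. Apply (9) with $\eta=n^{-2}$ and $U_i=[\theta_i-\eta,\theta_i+\eta]$, and require also $|\sigma-\sigma'|\le\eta$. This event has probability at least $e^{-CN\log n}$, and on it $\log\{g(x)/f(x)\}\le C\eta(x^2+a^2)$. By (1),
$$D_n\le n\,\mathrm{KL}(f_0,g)+CN\log n.\tag{11}$$

Take $\sigma'=\sigma_0$. By Carathéodory's theorem, we can choose $g$ with $N\le C\log n$ and with the same Taylor polynomial as the mixture over $P_0$ conditioned on $[-a,a]$. Then $|g-f_0|\le Cn^{-4}$ on $[-a,a]$. Hence $\log(f_0/g)\le Cn^{-2}$ on the part of $[-a,a]$ where $f_0\ge n^{-2}$. Elsewhere we use $\log(f_0/g)\le C(x^2+a^2)$, which contributes $O(1/n)$ to $\mathrm{KL}(f_0,g)$. So $D_n\le C(\log n)^2$, and (6) and (1) give the upper bounds in (a) and (b).

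Finally, let $\mathcal N=\{m:\rho_m>M_m(\log m)/m\}$ and fix $\eta>0$. The terms $1/m$ with $m\le n^\eta$ sum to at most $1+\eta\log n$. For the other $m\in\mathcal N$ we have $1/m\le\rho_m/(M_m\eta\log n)$, and these terms sum to $o(\log n)$ over $m\le n$. □

The lower bounds arise because the prior strongly favors a large $\sigma$, even at the price of missing a small narrow component of $f_0$. The following estimate quantifies this preference. It holds for every $\alpha$.

LEMMA 3. *Let $\underline\sigma\le\sigma_1<\sigma''\le\overline\sigma$ and $g=\phi_{\sigma''}*G$. For large $n$, the prior probability that $\sigma\le\sigma_1$ and $\|\phi_\sigma*P-g\|_1\le n^{-1/3}$ is at most $e^{-c(\log n)^2}$.*

PROOF. Fix $\sigma\le\sigma_1$ and let $S$ be the event $\|\phi_\sigma*P-g\|_1\le n^{-1/3}$. All constants will be uniform in $\sigma$. We have $g=\phi_\sigma*Q$, where $Q=G*N(0,v)$ and $v$ is bounded away from zero and infinity. Let $k$ be an odd integer with $k\sim c_1\log n$, where $c_1$ is small. Put
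$$\mathbf e(\theta)=(e^{ij\theta/\sqrt k})_{|j|\le(k-1)/2},\qquad T_P=\int\mathbf e\,\mathbf e^*\,dP .$$
On $S$, the characteristic functions of $P$ and $Q$ differ on $[-\sqrt k,\sqrt k]$ by at most $n^{-1/3}e^{\overline\sigma^2k/2}\le\eta:=n^{-1/4}$. In particular, $\|T_P-T_Q\|\le k\eta$. Under $Q$, the law of $\theta/\sqrt k$ modulo $2\pi$ has density at least $e^{-Ck}$, so every eigenvalue of $T_Q$ is at least $e^{-Ck}$. For $c_1$ small, it follows that $\det T_P\ge e^{-Ck^2}$ on $S$.

Draw $\theta_1,\dots,\theta_k$ independently from $P$, and let $V$ be the matrix with columns $\mathbf e(\theta_i)$. The Cauchy–Binet formula gives $k!\det T_P=E(|\det V|^2\mid P)$. Hence
$$\Pr(S)\le e^{Ck^2}E\{|\det V|^2\Pr(S\mid\theta_1,\dots,\theta_k)\}.\tag{12}$$
By conjugacy, given the $\theta_i$ we may write $P=(1-\zeta)P'+\zeta\sum_iu_i\delta_{\theta_i}$. Here $P'$ is a Dirichlet process, $\zeta$ is beta$(k,M)$, $u$ is uniform on the simplex, and the three are independent. Given $\zeta$ and $P'$, any two vectors $u,u'$ for which $S$ occurs satisfy $|V(u-u')|\le2\eta\sqrt k/\zeta$.

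The matrix $V^*V$ is real and $\|V\|\le k$. So these vectors lie in a hyperplane section of an ellipsoid, of $(k-1)$-dimensional volume at most $(4\eta\sqrt k/\zeta)^{k-1}k/|\det V|$. The simplex has volume $\sqrt k/(k-1)!$, while $E\zeta^{-(k-1)}\le(1+M)^k$ and $|\det V|\le k^{k/2}$. Thus (12) gives $\Pr(S)\le e^{Ck^2}\eta^{k-1}$. This is at most $e^{-c(\log n)^2}$ when $c_1$ is small. □

LEMMA 4. *Let $\underline\sigma\le\sigma'<\sigma''\le\overline\sigma$ and $g=\phi_{\sigma''}*G$, where $G$ has finite support and $\int e^{\gamma x^2}g<2$. For $1/n\le t\le(\log n)^2/n$, put*
$$f_*=(1-t)g+t\phi_{\sigma'}(\cdot-b),\qquad b=2\overline\sigma\sqrt{\log n}.$$
*There are $c,C$, independent of $n$ and $t$, such that for large $n$ we have $\int e^{\gamma x^2}f_*<2$ and, when $f_0=f_*$,*
$$E\Pi_n\{f:h(f,f_*)\le c\sqrt t\}\le C(nt+\log n)/(\log n)^2 .$$

PROOF. The first claim follows from $\int e^{\gamma x^2}\phi_{\sigma'}(x-b)\,dx\le2\sqrt n$. Apply (11) to the finite mixture $(1-t)g+t\phi_{\sigma''}(\cdot-b)$. By convexity, the divergence in (11) is at most $t\,\mathrm{KL}(\phi_{\sigma'},\phi_{\sigma''})$. Hence $D_n\le C(nt+\log n)$.

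Let $\sigma_1=(\sigma'+\sigma'')/2$, $J=[b-1,b+1]$ and $J'=(J-z)\cup(J+z)$, where $z>1$. We have $\phi_\sigma(x+z)+\phi_\sigma(x-z)\ge2e^{-z^2/(2\sigma^2)}\phi_\sigma(x)$. So the law $F$ of any mixture with $\sigma\ge\sigma_1$ satisfies
$$F(J')\ge2e^{-z^2/(2\sigma_1^2)}F(J).\tag{13}$$
The mass of $J\cup J'$ under $g$ is at most $n^{-2+o(1)}=o(t)$. Therefore $F_*(J)/t\to u>0$ and $F_*(J')/t\to u'\le2e^{-(z-1)^2/(2\sigma'^2)}$. Fix $z$ so large that $u'<2e^{-z^2/(2\sigma_1^2)}u$.

Since $|\sqrt{F(A)}-\sqrt{F_*(A)}|\le h(f,f_*)$ for every set $A$, (13) fails when $h(f,f_*)\le c\sqrt t$ with $c$ small. Every mixture in this ball thus has $\sigma<\sigma_1$, and also $\|f-g\|_1\le n^{-1/3}$. Now apply Lemma 3 and the first bound in (8), with $L$ a small multiple of $(\log n)^2$. □

PROOF OF THE LOWER BOUNDS IN THEOREM 3. For (b), use Lemma 4 with $g=\phi_{\overline\sigma}$, $\sigma'=\underline\sigma$ and $t$ a small multiple of $(\log n)^2/n$. The ball then has expected posterior probability at most $1/2$, so $\rho_n\ge c^2t/2$.

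For (c), choose $t_n=o\{(\log n)^2/n\}$ with $\varepsilon_n^2+1/n=o(t_n)$. Choose also a strictly decreasing sequence $\sigma_l$ in $(\underline\sigma,\overline\sigma)$, and put $g_1=\phi_{\sigma_1}$.

Suppose that $g_l=\phi_{\sigma_l}*G_l$ satisfies the assumptions of Lemma 4. Let $f_l$ be the density $f_*$ formed from $g_l$ with $\sigma'=\sigma_{l+1}$, $n=n_l$ and $t=t_{n_l}$. Starting from $n_0=2$, take $n_l\ge2n_{l-1}$ so large that $\int e^{\gamma x^2}f_l<2$, $\|f_l-g_l\|_1\le n_{l-1}^{-2}$ and
$$E_{f_l}\Pi_{n_l}\{f:h(f,f_l)\le\varepsilon_{n_l}+n_l^{-1/2}\}\le1/l .$$
The density $f_l$ is a mixture with scale $\sigma_{l+1}$. Round its mixing variable toward zero on a finite grid, to obtain $g_{l+1}$ with $\|g_{l+1}-f_l\|_1\le n_l^{-2}$. This does not increase the integral of $e^{\gamma x^2}$, so the construction continues.

The $f_l$ converge in $L^1$ to a density $f_0$ with $\|f_0-f_l\|_1\le3n_l^{-2}$. By tightness of the $G_l$ and Fatou's lemma, $f_0\in\mathcal C$. We have $h(f_0,f_l)\le n_l^{-1/2}$, and the laws of $n_l$ observations under $f_0$ and $f_l$ differ by at most $3/n_l$ in total variation. Hence $E\Pi_{n_l}\{f:h(f,f_0)\le\varepsilon_{n_l}\}\le1/l+3/n_l$. □

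The upper bounds also hold when $\sigma$ is known. The lower bounds use the prior on $\sigma$, and we do not determine the worst-case rate for known $\sigma$.

3.2. *Random Bernstein polynomials.* Let $B_{k,j}$ be the beta$(j,k-j+1)$ density. The prior of Petrone [17] is the law of
$$f=\sum_{j=1}^kP\big((\tfrac{j-1}k,\tfrac jk]\big)B_{k,j},$$
where the order $k$ has probabilities $p_k$ and is independent of $P$. We assume that $\alpha$ has a density bounded away from zero on $[0,1]$. For $\beta>0$ and $H_0>1$, let $\mathcal H$ be the set of densities that are at least $1/H_0$ and have Hölder norm of order $\beta$ at most $H_0$.

For $\beta=2$, Ghosal [8] obtains the rate $(\log n)^{5/6}/n^{1/3}$ for geometric $p_k$. The rate $(\log n/n)^{1/3}$ is obtained in [21] and [22] for tails of the form $e^{-Ck\log k}$. For $\beta\le2$, the rate in [15] is $n^{-\beta/(2\beta+2)}$ up to a logarithm. Faster rates are reached in [15] and [18] by changing the family of mixtures. We show that the original family is already adaptive and minimax up to a logarithm, for every $\beta$.

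THEOREM 4. *We have $\sup_{f_0\in\mathcal H}\rho_n\asymp\varepsilon_n^2$ in each of the following cases:*

(A) *$p_k\ge e^{-C\sqrt k}$ for large $k$, and $\varepsilon_n=(\log n/n)^{\beta/(2\beta+1)}$;*

(B) *$\log(1/p_k)\asymp k^a(\log k)^b$ with $a>1/2$, and $\varepsilon_n=\{(\log n)^{b-a}/n\}^{\beta/(2\beta+2a)}$.*

For $\beta=2$, the exact rate is therefore $n^{-1/3}$ with the tails of [21], $(n\log n)^{-1/3}$ with geometric tails, and $(\log n/n)^{2/5}$ with polynomial tails.

The reason is that Bernstein densities of order $k$ behave like polynomials of degree about $\sqrt{k\log k}$. Consider the Durrmeyer operator $\mathcal M_ku=k^{-1}\sum_jB_{k,j}\int B_{k,j}u$. By Derriennic [7], the orthonormal Legendre polynomials $\mathcal L_l$ on $[0,1]$, $l<k$, are its eigenfunctions, with eigenvalues
$$\prod_{i=1}^l\frac{k-i}{k+i}=\prod_{i\ge k}\Big(1-\frac{l(l+1)}{i(i+1)}\Big)\le e^{-l^2/k}.\tag{14}$$
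The infinite product follows by telescoping; compare [2]. In particular, $(\int B_{k,j}\mathcal L_l)^2\le ke^{-l^2/k}$. Since $\|\mathcal L_l\|_\infty=\sqrt{2l+1}$, every Bernstein density $f$ of order $k$ and its Legendre truncation $f^{[l]}$ to degrees below $l$ satisfy
$$\|f-f^{[l]}\|_\infty\le2k^2e^{-l^2/(2k)}.\tag{15}$$
The next lemma goes in the opposite direction.

LEMMA 5. *Let $m=2^J$ be sufficiently large and $k=\lceil8m^2/(\beta\log m)\rceil$. Every $f_0\in\mathcal H$ is within uniform distance $Cm^{-\beta}$ of a Bernstein density of order $k$.*

PROOF. The operator $\mathcal Du=-\{x(1-x)u'\}'$ satisfies $\mathcal D\mathcal L_l=l(l+1)\mathcal L_l$. On polynomials of degree at most $d$, the inequalities of Bernstein and Markov give $\|\mathcal Du\|_\infty\le2d^2\|u\|_\infty$. For $d\le m$, (14) shows that $\mathcal M_k^{-1}=\prod_{i\ge k}\{I-\mathcal D/(i(i+1))\}^{-1}$ on these polynomials. Expanding each factor in a Neumann series, we obtain
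$$\|\mathcal M_k^{-1}u-u\|_\infty\le(e^{4d^2/k}-1)\|u\|_\infty .$$

By Jackson's theorem, there are polynomials $q_j$ of degree at most $2^j$ with $\|q_j-f_0\|_\infty\le C2^{-j\beta}$. Writing $q_J=q_0+\sum_{j=1}^J(q_j-q_{j-1})$ gives
$$\|\mathcal M_k^{-1}q_J-q_J\|_\infty\le C\sum_{j=0}^J2^{-j\beta}\{\exp(4^{j+1}/k)-1\}.$$
As $x^2/\log x$ is increasing for $x\ge2$, we have $4^{j+1}/k\le(\beta/2)\log2^j$ for $1\le j\le J$. These terms are thus at most $2^{-j\beta/2}$, and the sum tends to zero as $m\to\infty$ by dominated convergence. Hence $\mathcal M_k^{-1}q_J>0$ for large $m$. It follows that $q_J=\mathcal M_k(\mathcal M_k^{-1}q_J)$ is a positive combination of the $B_{k,j}$, and we take $q_J/\int q_J$. □

PROOF OF THEOREM 4. Put $\chi(m)=m\log m$ in case (A) and $\chi(m)=m^{2a}(\log m)^{b-a}$ in case (B). Choose $m=2^J\asymp\varepsilon_n^{-1/\beta}$, so that $\chi(m)\asymp n\varepsilon_n^2$. The order $k$ in Lemma 5 satisfies $\log(1/p_k)\le C\chi(m)$.

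*Prior mass.* Let $l=\lceil Cm\rceil$. By Carathéodory's theorem, some mixture of at most $l+1$ of the $B_{k,j}$ has the same truncation $f^{[l]}$ as the density in Lemma 5. For $C$ large, (15) shows that the two differ by at most $m^{-\beta}$. Apply (9) to the corresponding intervals, with $\eta=m^{-\beta}/k$. Since $B_{k,j}\le k$,
$$\Pi\{\|f-f_0\|_\infty\le C\varepsilon_n\}\ge p_ke^{-Cm\log m}\ge e^{-Cn\varepsilon_n^2}.$$
On this set, $\int f_0^2/f\le1+C\varepsilon_n^2$. Jensen's inequality then gives, uniformly over $\mathcal H$,
$$D_n\le\log EI_n^{-1}\le Cn\varepsilon_n^2.\tag{16}$$

*Upper bound.* We truncate the stick-breaking series, as in [19]. Let $N=\lceil An\varepsilon_n^2/\log n\rceil$. Let $\mathcal S$ be the set of densities within $L^1$-distance $2/n$ of a mixture of $N$ kernels $B_{k,j}$ of any common order $k$. Since $N$ exceeds a positive power of $n$, (10) gives $\Pi(\mathcal S^c)\le e^{-cAn\varepsilon_n^2}$. For $A$ large, (8) and (16) yield $E\Pi_n(\mathcal S^c)=o(\varepsilon_n^2)$. Put $A_0=\mathcal S^c\cup\{h(f,f_0)\le6/\sqrt n\}$.

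The part of $\mathcal S$ with $k\le n^4$ is covered by $e^{CN\log n}$ balls in $L^1$ of radius $3/n$. These are convex and have Hellinger diameter below $3/\sqrt n$. So $h(f,f_0)\le2d_j$ on their parts outside $A_0$.

If $k>n^4$, Chebyshev's inequality shows that each kernel puts mass at least $3/4$ within $n^{-2}$ of its mean. The rest of $\mathcal S$ is therefore covered by the convex sets $\{f:\int_Uf\ge1/2\}$, where $U$ is a union of at most $3N$ intervals of the form $[(i-1)/n^2,i/n^2]$. There are at most $e^{CN\log n}$ such sets. As $F_0(U)\le3H_0N/n^2\to0$, each has $d_j\ge1/2$, so that $h(f,f_0)\le3d_j$ on it.

Proposition 1 with $s=0$ now gives
$$\rho_n\le36/n+2E\Pi_n(\mathcal S^c)+C(D_n+N\log n)/n\lesssim\varepsilon_n^2 .$$

*Lower bound.* Now let $l=\lceil Am\rceil$, with a new constant $A\ge1$. Take $f_0(x)=1+\omega\sin(2\pi lx)$, where $\omega=cl^{-\beta}$ and $c$ is so small that $f_0\in\mathcal H$. If $g-1$ has at most $l/2$ sign changes, it keeps its sign on at least half of the periods, and so $\|g-f_0\|_1\ge\omega/(2\pi)$. Every $f$ in $S=\{\|f-f_0\|_1\le\omega/20\}$ is thus at $L^1$-distance at least $\omega/10$ from every such $g$. We use two choices of $g$.

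First take $g=f^{[\lfloor l/2\rfloor]}$. By (15), the order of any $f\in S$ must be at least $cl^2/\log l$. In case (B), this gives $\Pi(S)\le e^{-c\chi(l)}$.

Next let $g$ be the part of $f$ coming from the first $\lfloor l/4\rfloor$ atoms of $P$. Since $1=k^{-1}\sum_jB_{k,j}$, at most $l/4$ coefficients of $g-1$ in the basis $(B_{k,j})_j$ are positive. By Descartes' rule in the variable $x/(1-x)$, $g-1$ has at most $l/2$ sign changes. So $f\in S$ forces $\sum_{i>l/4}W_i\ge\omega/10$, and (10) gives $\Pi(S)\le e^{-cl\log l}$.

In both cases, then, $\Pi(S)\le e^{-c\chi(l)}\le e^{-c'An\varepsilon_n^2}$ for large $n$, with $c'$ independent of $A$. For $A$ large, (8) and (16) give $E\Pi_n(S)\to0$. Outside $S$ we have $h(f,f_0)\ge\omega/40\asymp\varepsilon_n$, which completes the proof. □
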